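# D3-branes on partial resolutions of nonabelian quotient singularities: the accessible del Pezzo cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which cones over smooth del Pezzo surfaces occur in the classical moduli space of a D3-brane on $\mathbb C^3/\Gamma$, for all finite $\Gamma\subset SL(3,\mathbb C)$ and all Fayet–Iliopoulos parameters. Beyond the known toric cones, we find cones over $dP_4$, $dP_5$ and $dP_6$, and we prove that cones over $dP_7$ and $dP_8$ never occur. Only finitely many surfaces occur in total. Smooth cubic surfaces come from a single group, the Valentiner group of order 1080, and we list them explicitly.

## Introduction

In this paper we ask which del Pezzo cones can be reached from an orbifold theory by turning on Fayet–Iliopoulos terms. Beasley, Greene, Lazaroiu and Plesser [1] showed that the cones over $F_0,dP_1,dP_2,dP_3$ are reached from $\mathbb C^3/\mathbb Z_3\times\mathbb Z_3$. Their motivation was the construction of gauge theories for non-spherical horizons. Their method is toric, so it leaves out $dP_4,\dots,dP_8$, although all of these surfaces give regular Einstein–Sasaki horizons [2].

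Craw and Ishii later proved that every projective crepant resolution of an abelian quotient is a D-brane moduli space [3]. Ishii and Ueda extended this to dimer models [4], and Yamagishi to all finite subgroups of $SL(3,\mathbb C)$ [5]. These theorems do not say which singularities appear on the partial resolutions of a nonabelian quotient. Such quotients were studied in [6–9]. In particular, the $\Delta(27)$ theory has a $dP_8$ quiver [7], but the underlying surface is degenerate [8]. We know of no earlier classification of the smooth surfaces that occur.

We show that a cone over some smooth $dP_k$ can be reached exactly when $k\le6$. The proof reduces the question to the blow-downs of one surface attached to $\Gamma$, and then studies these by means of root systems.

Section 1 states the results. Section 2 develops the method for a general group and illustrates it with $\Delta(216)$. Section 3 applies it to all irreducible groups, and Section 4 concludes. The appendices treat non-generic Fayet–Iliopoulos parameters and the branch curve of the Valentiner group.

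## 1. Overview of the results

### 1.1 Accessible cones

Let $\Gamma\subset SL(3,\mathbb C)$ be finite, $X=\mathbb C^3/\Gamma$ and $\omega=e^{2\pi i/3}$. A *partial resolution* is a normal variety with a projective crepant birational morphism to $X$. Del Pezzo surfaces are smooth throughout, and $dP_k$ has degree $9-k$. The cone over such a surface is
$$C(S)=\operatorname{Spec}\bigoplus_{m\ge0}H^0(S,-mK_S).$$

A point has *type $S$* if a projective modification replaces that point, and nothing else, by a copy of $S$ which lies in the smooth locus and has normal bundle $K_S$. This includes every point with tangent cone $C(S)$.

For a Fayet–Iliopoulos parameter $\theta$, the *geometric branch* $Y_\theta$ is the normalization of the component of the one-brane moduli space that contains the free orbits. We call $S$ *accessible from $\Gamma$* if some $Y_\theta$ has a point of type $S$.

### 1.2 The classification

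The surfaces of degree at least 6 are toric. They are accessible by [1], together with $C(\mathbb P^2)=\mathbb C^3/\mathbb Z_3$. Let $S_\omega$ be the blow-up of $\mathbb P^2$ at the points $0,\infty,1,\omega,\omega^2$ of a smooth conic.

**Theorem.**

(a) *The surface $dP_4$ is accessible, for example from $\Delta(216)$.*

(b) *As $\Gamma$ ranges over all finite subgroups, only finitely many surfaces $dP_5$ are accessible. The surface $S_\omega$ is accessible from $\Delta(216)$, and any other one requires a primitive group.*

(c) *A cubic surface $S=dP_6$ is accessible from $\Gamma$ if and only if $\Gamma$ is the Valentiner group of order 1080 and $S$ is the blow-up of $\mathbb P^2$ at $(18:0:1)$ and at five of the six points*
$$(\lambda^2:\lambda:1),\qquad\lambda\in\Big\{0,\,-3,\,9,\,-18,\,\tfrac{3+\sqrt{-15}}2,\,\tfrac{3-\sqrt{-15}}2\Big\}.$$

(d) *No $dP_7$ or $dP_8$ is accessible from any $\Gamma$.*

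*In the accessible cases, some $Y_\theta$ contains $C(S)$ as a Zariski open set. In the other cases, no partial resolution of $X$ has a point of type $S$.*

## 2. Del Pezzo points in the moduli space of a general quotient singularity

### 2.1 The classical moduli space

The moduli space $\mathcal M_\theta$ parametrizes $\theta$-semistable $\Gamma$-equivariant $\mathbb C[x,y,z]$-modules that carry the regular representation. We use three known results.

1. For generic $\theta$, the space $\mathcal M_\theta$ is a projective crepant resolution, and its universal family induces a derived equivalence with the orbifold [10, 3]. Hence every $Y_\theta$ is a partial resolution.
2. Every projective crepant resolution is $\mathcal M_\theta$ for some generic $\theta$ [5, Theorem 1.1].
3. Every partial resolution is dominated by a projective crepant resolution. These resolutions agree in codimension one, and every movable divisor is semiample on one of them. This is the minimal model program; see [11] and [5, §3.2].

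### 2.2 The reduction to a surface

Suppose that $\Gamma$ contains the scalar $\omega$. Put $G=\Gamma/\langle\omega\rangle$ and $S_0=\mathbb P^2/G$. Let $B$ be the branch divisor, with coefficient $1-1/e$ on a curve of ramification index $e$. For a prime divisor $E$ on a birational model of $S_0$, let $a(E)$ be its log discrepancy with respect to $(S_0,B)$.

The pair is klt, so finitely many exceptional divisors have $a(E)\le1$. Extracting all of them gives a smooth surface $Z$, the *maximal resolution* of the pair. Its local analogue was related to quiver moduli by Ishii [12]. The surface $Z$ is of Fano type, so it has finitely many blow-downs [11].

We have $\mathbb C[X]=\bigoplus_m H^0(\mathbb P^2,-mK)^G$. An element $\sigma$ of the $m$-th summand is a rational section of $-mK$ on every model of $S_0$, and
$$\operatorname{ord}_E\sigma=v_E(\sigma)+m\,(1-a(E)).\tag{1}$$
Here $v_E(\sigma)\ge0$ is the value of an extension of $\operatorname{ord}_E$ on a local equation of $\sigma$ in $\mathbb P^2$. Thus $a(E)\le1$ if and only if all invariant forms are regular along $E$. It suffices to test a set of invariant forms without common zeros.

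**Proposition 2.1.** *For a del Pezzo surface $S$ of degree at most 5, the following are equivalent.*

(i) *Some partial resolution of $X$ has a point of type $S$.*

(ii) *$\Gamma$ is irreducible and contains $\omega$, and there is a birational morphism $Z\to S$.*

(iii) *Some $Y_\theta$ contains $C(S)$ as a Zariski open set.*

*Proof.* Clearly (iii) implies (i). Let $U$ be the total space of $K_S$.

Assume (i). By adjunction, the modification that produces $S$ is crepant. Hence $S$ lies in a projective crepant resolution $Y$.

Any torus centralizing $\Gamma$ acts on $Y$. Indeed, it preserves each of the finitely many exceptional divisors, and $Y$ is defined by a relatively ample combination of them. The torus fixes $S$ pointwise, because $\operatorname{Aut}S$ is finite. Modulo a finite group it therefore acts faithfully on the normal line, so its dimension is at most one. Hence $\Gamma$ is irreducible.

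By the Białynicki-Birula decomposition, the points attracted to $S$ by the scalar torus form an open subset isomorphic to $U$. The volume form has no zeros there, so it is a constant multiple of the canonical three-form on $U$. That form has weight one for the effective action. The volume form has weight $3/|\Gamma\cap\mathbb C^*|$, so $\omega\in\Gamma$.

The equivariant birational morphism $U\to X$ identifies the function fields of $S$ and $S_0$. Up to a constant it preserves the tautological two-form, which is the contraction of the volume form with the Euler field. It is therefore the natural map, and all invariant forms are regular on $S$. By (1), every curve of $S$ appears on $Z$. Hence $Z\dashrightarrow S$ is a morphism.

Assume (ii). By (1) there is a birational morphism $U\to X$, and the volume form has no zeros on $U$. Thus every prime divisor of $U$ appears on a projective crepant resolution $Y$.

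Choose generators $g_j$ of $\mathbb C[U]=\mathbb C[C(S)]$. Let $L$ be the least effective divisor on $Y$ such that all $\operatorname{div}g_j+L$ are effective. It is movable, so we may choose $Y$ on which it is semiample.

In the partial resolution $\operatorname{Proj}\bigoplus_m H^0(Y,mL)$, the open set where the section $1$ is nonzero has coordinate ring $\bigcup_mH^0(Y,mL)$. This ring contains the $g_j$. It is contained in $\mathbb C[U]$, since no divisor of $U$ occurs in $L$. The open set is therefore $C(S)$. By Lemma A.1, this partial resolution is some $Y_\theta$. ∎

**Example: $\Delta(216)$.** This group is generated by the cyclic permutation of coordinates, minus a transposition, and $\operatorname{diag}(\zeta,\zeta^{-1},1)$ with $\zeta=e^{\pi i/3}$. Put
$$(x_1,x_2,x_3)=\frac{(x^6,y^6,z^6)}{(xyz)^2},\qquad p=\sum x_i,\qquad q=\sum x_i^{-1},\qquad\delta=\prod_{i<j}(x_i-x_j).$$
Then $x_1x_2x_3=1$ and $\mathbb C(S_0)=\mathbb C(p,q)$. With $\Omega_0=d\log x_1\wedge d\log x_2$, we have
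$$dp\wedge dq=\pm\delta\,\Omega_0,\qquad\delta^2=\Delta:=p^2q^2-4p^3-4q^3+18pq-27.$$
The quartic $\Delta$ has three cusps $(3\omega^k,3\omega^{-k})$ and meets the line at infinity $\ell$ in two points. These five points lie on the conic $pq=9$, and blowing them up gives $S_\omega$.

The invariants $(xyz)^2$, $\sum x^6$ and $\sum x^6y^6$ have no common zero. Up to constants they are $\Omega_0^{-2}$, $p\,\Omega_0^{-2}$ and $q\,\Omega_0^{-4}$. On the projective $(p,q)$-plane they become $\Delta\ell^2$, $p\Delta\ell$ and $q\Delta^2\ell^3$. Their multiplicities at the five points are at least $2,2,4$, so they are regular on $S_\omega$.

Hence $S_\omega$ is accessible, and so is its blow-down $dP_4$. This proves (a) and the existence statement in (b).

### 2.3 The root obstruction

A *root* is a divisor class $\alpha$ with $\alpha^2=-2$ and $K\cdot\alpha=0$. Let $Z'$ be a smooth rational surface with an effective anticanonical divisor $D$. Let $\Lambda$ be the lattice of classes orthogonal to every component of $D$.

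If $D$ is a cycle of rational curves, possibly a single nodal curve, restriction defines the *period*
$$\chi:\Lambda\to\operatorname{Pic}^0D\cong\mathbb C^*,$$
as in [13]. Reversing the orientation of the cycle inverts $\chi$.

Given a birational morphism $f:Z'\to S$ to a del Pezzo surface, let $R$ be the system of roots of $S$ orthogonal to the components of $f_*D$. Pull-back embeds $R$ in $\Lambda$. Listing the components by degree gives the following possibilities.

| Degree of $S$ | Type of $R$ |
|---|---|
| 2 | $E_7$ or $E_6$ |
| 3 | $E_6$; $D_5$ for a line and a conic; $D_4$ for three lines |
| 4, with $D$ a cycle | $A_2$ for four lines; otherwise $R\supset A_3$ |

**Lemma 2.2.** *No root of $R$ is effective. If $D$ is a cycle, then $\chi(\alpha)\ne1$ for all $\alpha\in R$.*

*Proof.* Both statements can be checked on $S$. The first holds because $-K_S$ is ample. If $\chi(\alpha)=1$, there is an exact sequence
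$$0\to\mathcal O(K+\alpha)\to\mathcal O(\alpha)\to\mathcal O_{f_*D}\to0 .$$
It gives $h^1(-\alpha)=h^1(K+\alpha)>0$. By Riemann–Roch, $-\alpha$ is then effective, a contradiction. ∎

**Lemma 2.3.** (i) *If root systems $D_4$ and $A_2$ in a definite even lattice share no root, then the $D_4$ contains a subsystem $A_2$ orthogonal to the given one.*

(ii) *In $E_7$, every $E_6$ shares a root with every $A_2$.*

*Proof.* Choose three roots of the $A_2$ with sum zero.

(i) Their products with the roots of $D_4$ are $0,\pm1$. Their projections are therefore zero or unit vectors of $D_4^*$. Up to an automorphism of $D_4$, the projections either lie in $\{0,\pm(1,0,0,0)\}$ or are
$$(1,0,0,0),\qquad\tfrac12(-1,1,1,1),\qquad\tfrac12(-1,-1,-1,-1).$$
In both cases they are orthogonal to the $A_2$ on the last three coordinates.

(ii) The system $E_6$ is the degree zero part of a grading of $E_7$ with degrees $0,\pm1$. Three odd degrees cannot sum to zero. ∎

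## 3. The irreducible groups

By Proposition 2.1, we may assume that $\Gamma$ is irreducible and contains $\omega$. The classification in [14] gives two possibilities. Either $G$ permutes the coordinate points through $\mathbb Z_3$ or $S_3$, or it is one of six primitive groups, of orders $36,72,216,60,168,360$.

### 3.1 The imprimitive groups

**Proposition 3.1.** *For imprimitive $G$, the surface $Z$ is dominated by a smooth surface $Z'$ with an anticanonical cycle having the following property. If $\chi\ne1$ on all roots of a subsystem $A_2\subset\Lambda$, then its values there are cube roots of unity.*

*Proof.* Let $T$ be the quotient of the torus $xyz\neq0$ by the diagonal subgroup of $G$. Let $\Omega_0$ be its invariant two-form, and put $a_0(E)=1+\frac12\operatorname{ord}_E\Omega_0^2\ge0$. By (1), $a(E)=a_0(E)+v_E(xyz)$. So a curve $E\subset Z$ has $a_0(E)\le1$, with strict inequality if it lies over the boundary $xyz=0$.

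*The quotient $\mathbb Z_3$.* The surface $T/\mathbb Z_3$ has three $A_2$ singularities. The form $\Omega_0$ descends to $Z$ and has no zeros there. Its polar divisor $D$ is the complement of the minimal resolution of $T/\mathbb Z_3$. It is a cycle, because $(Z,D)$ is log canonical and has infinitely many divisors of log discrepancy zero.

The class group of $T/\mathbb Z_3$ is torsion. Hence the six exceptional curves span a sublattice $N=3A_2$ of finite index in $\Lambda$. We have $3\Lambda\subset3N^*\subset N$, and $\chi$ is trivial on $N$. Thus $\chi^3=1$, and we take $Z'=Z$.

*The quotient $S_3$.* An involution fixes one of the three fixed points of $\mathbb Z_3$, so we may assume that $S_3$ acts on $T$ by group automorphisms. A faithful $S_3$-lattice of rank two is the root lattice or the weight lattice. Thus $T$ is $T_1=\{x_1x_2x_3=1\}$ or $T_1/\langle\omega\rangle$. With the notation of the Example, put
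$$w=\frac{\delta}{pq-9},\qquad\Omega=w\,\Omega_0=\pm\frac{dp\wedge dq}{pq-9}.$$
The form $\Omega$ descends to $Z$ in both cases. If $v$ extends $\operatorname{ord}_E$ to $\mathbb C(T_1)$, then
$$b(E):=1+\operatorname{ord}_E\Omega=a_0(E)+v(w).$$

We first show that $b(E)\le1$ for every $E\subset Z$. The numerator and denominator of $w$ have the same Newton hexagon. On a suitable smooth toric compactification, the zeros of $w$ are therefore the three smooth curves $C_k=\{x_i=x_j\}$. They meet the boundary transversally at distinct points. They meet each other only at three ordinary triple points, where $pq-9$ vanishes to order two.

It follows that $v(w)\le v(C_k)\le a_0(E)$ for some $k$. Over $T$, the second inequality is strict unless $E$ is the image of $C_k$, in which case $a_0(E)=\frac12$. In every case the integer $b(E)$ is less than 2.

Now use the quadratic Cremona transformation centered at the three cusps:
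$$r=\frac{p^2-3q}{9-pq},\qquad r'=\frac{q^2-3p}{9-pq}.$$
It satisfies
$$h:=rr'-1=\tfrac34(w^2-1)=-\frac{3\prod_k(3+\omega^kp+\omega^{2k}q)}{(pq-9)^2},$$
and $\Omega$ is a constant multiple of $d\log r\wedge d\log h$. The function field of $Z$ is $\mathbb C(\xi,h)$, where $\xi=r$ or $\xi=r^3$.

A divisor with $b=0$ is toric in the coordinates $(\xi,h)$. A divisor with $b=1$ either meets the $(\xi,h)$-torus or arises by repeatedly blowing up a non-corner point along a toric divisor. For $E\subset Z$ with $b(E)=1$, we locate these points as follows.

- If $E$ lies over $xyz=0$, then $v(w)>0$, so $h=-\frac34$ on $E$.
- Over a cusp of $\Delta$, the surface $Z$ contains only the first exceptional curve. This becomes a line in the $(r,r')$-plane and meets the torus.
- For $T_1/\langle\omega\rangle$ there are two exceptional curves over $p=q=0$. On them $h=-1$.
- The remaining $E$ come from curves in the $(p,q)$-plane. Those missing the torus are $p^2=3q$, where $h=-1$, and the three lines $h=0$, where $r^3=1$.

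Thus $Z$ is dominated by a surface $Z'$ obtained from a toric surface by blow-ups of three kinds. There are classes $e_i$ over $\xi=0$ and $e'_j$ over $\xi=\infty$, all at $h\in\{-1,-\frac34\}$. There are also classes $g_k$ over $h=0$, at cube roots of unity.

Let $F$ be the fibre class of $h$. The classes $e_i$, $F-e'_j$ and $g_k$ are mutually orthogonal, of square $-1$. The lattice $\Lambda$ is the orthogonal sum of two lattices of type $A$. One is spanned by differences among the $e_i$ and $F-e'_j$, and the other by differences among the $g_k$.

The period of a difference is the ratio of the corresponding coordinates. In the first summand there are only two coordinate values, so every $A_2$ contains a root of period one. In the second, all periods are cube roots of unity. ∎

Suppose now that $Z'\to S$ is a blow-down of degree at most 4. If $R$ contained an $A_3$, Lemma 2.2 and Proposition 3.1 would make all periods on it cube roots of unity. Its roots are the differences of four vectors, so one root would have period one. This contradicts Lemma 2.2.

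Hence $S$ has degree 4 and $f_*D$ is a quadrilateral of lines. Contract the five lines meeting one side. That side becomes a conic through five points. Two of the points come from the adjacent sides, and we give them coordinates $0,\infty$. The periods of $R$ are the ratios of the other three coordinates, so $S\cong S_\omega$.

Each of the six primitive groups contributes finitely many surfaces. This completes the proof of (b).

### 3.2 The primitive groups

Let $\Delta\subset S_0$ now denote the image of the mirrors of the involutions. It is an irreducible rational curve. We use the following names for special points.

- $I_m$, for $2\le m\le5$, has dihedral stabilizer of order $2m$. Here $S_0$ is smooth and $\Delta$ has the singularity $y^2=x^m$. The surface $Z$ is obtained by $\lfloor m/2\rfloor$ blow-ups at double points of $\Delta$.
- $J$ has stabilizer generated by $\operatorname{diag}(i,-1)$. It is an $A_1$ point on $\Delta$. Over it lies one $(-2)$-curve $d$, which meets $\Delta$ once.
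- Points off the branch curve are named by their singularities. Over those listed below, $Z$ is the minimal resolution. For $\frac15(1,2)$ and $\frac17(1,3)$, this is a chain $c_1,c_2,\dots$ with self-intersections $(-3,-2)$ and $(-3,-2,-2)$ respectively.

The special orbits are classical [14, 15].

| Order of $G$ | Mirrors | Special points of $S_0$ | Rank of $\operatorname{Pic}Z$ |
|---|---|---|---|
| 36 | 9 | $A_3,\ 2I_3,\ 2J$ | 8 |
| 72 | 9 | $D_4,\ I_3,\ 3J$ | 9 |
| 216 | 9, and 12 of order three | $A_2,\ J$, three points described below | 11 |
| 60 | 15 | $\frac15(1,2),\ A_2,\ I_2,\ I_3,\ I_5$ | 9 |
| 168 | 21 | $\frac17(1,3),\ A_2,\ I_3,\ I_4,\ J$ | 10 |
| 360 | 45 | $\frac15(1,2),\ 2I_3,\ I_4,\ I_5,\ J$ | 10 |

As a check, a group with $n$ reflections has $3(|G|-1)-2n$ pairs consisting of an element and one of its isolated fixed points. The rows account for all $87,195,579,147,459,987$ such pairs.

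**Proposition 3.2.** *If $G$ is primitive and $|G|\ne360$, then $Z$ does not blow down to a smooth cubic.*

*Proof.* Suppose that it does. None of the 72 roots of the cubic is effective on $Z$.

*Order 36.* Here $K_Z^\perp=E_7$ contains an $A_2$ spanned by curves. This contradicts Lemma 2.3(ii).

*Order 72.* Here $K_Z^\perp=E_8$ contains seven orthogonal effective roots, four from $D_4$ and three from the points $J$. A root outside $E_6$ projects to the complementary plane with squared length at least $\frac23$. For orthogonal roots, Bessel's inequality bounds the sum of these squared lengths by 4. But $7\cdot\frac23>4$.

*Order 60.* The surface $Z$ would be the cubic blown up twice, with exceptional classes $E_1,E_2$. Then $|-K_Z|$ is the pencil of plane sections through a line $\ell$. Its fixed components are exceptional or equal to the strict transform of $\ell$.

The curve $c_1$ is fixed because $-K\cdot c_1<0$. The curve $c_2$ is fixed because it meets $c_1$ and $K\cdot c_2=0$. Their self-intersections force $c_1=\ell-E_1-E_2$ and $c_2=E_1-E_2$. This gives $c_1\cdot c_2=0$, a contradiction.

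*Order 168.* Since $K_Z^2=0$, Riemann–Roch gives some $D\in|-K_Z|$. As above, $D$ contains $c_1,c_2,c_3$. The complement of $\langle K,c_1\rangle$ is even, unimodular and definite of rank 8, so it is $E_8$. The classes $c_2-K$ and $c_3$ span an $A_2$ in it. Hence $\Lambda$ lies in $\langle K,c_1,c_2,c_3\rangle^\perp=E_6$.

On $Z$ we have $\Delta^2=42^2/168-\frac12-12=-2$. This $E_6$ therefore contains three mutually orthogonal configurations of curves: the $A_2$ over the Du Val point, the $A_2$ spanned by $d,\Delta$, and the $(-2)$-curve over $I_4$.

The roots orthogonal to the first $A_2$ form two copies of $A_2$, and each copy contains an effective root. By Lemma 2.3(i), $R$ contains one of the copies. This contradicts Lemma 2.2.

*Order 216.* The twelve mirrors of order three give an anticanonical curve $\Delta_3$ in the smooth locus of $S_0$. It has a cusp, one tangency with $\Delta$, and one transverse intersection with $\Delta$. The stabilizers have orders $24,18,6$. Over these points $Z$ has the following curves.

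- Over the cusp lie the three curves of the embedded resolution, with $a=\frac23,1,1$.
- Over the tangency lie $t_1,t_2,t_3$, with $a=\frac56,\frac23,1$. The last comes from blowing up $t_2\cap\Delta_3$.
- Over the crossing lies one curve, with $a=\frac56$.

Take $D$ to be $\Delta_3$ plus the three curves over the cusp, with multiplicities $1,1,2$. Contracting those three curves gives a surface with $K^2=2$, so $\Lambda=E_7$.

We have $\Delta^2=18^2/216-\frac12-3=-2$. Thus $t_1,t_2,\Delta,d$ form an $A_4$. It lies in the $A_5$ orthogonal to the Du Val $A_2$. Every $A_2$ in this $A_5$ shares a root with the $A_4$, so Lemmas 2.2 and 2.3(i) again give a contradiction. ∎

A $dP_7$ or $dP_8$ blows down to a smooth cubic. It therefore remains to prove (c) and (d) for the Valentiner group.

### 3.3 The case of the Valentiner group

**A plane model.** The basic invariants $F,\Phi,\Psi$ have degrees $6,12,30$, and $S_0=\mathbb P(1,2,5)$ [15]. The function $t=\Phi/F^2$ defines a ruling of $Z$ with section $c_1$. Its fibre at infinity is $c_2+2W+d$, where $W=\{F=0\}$ is a $(-1)$-curve. The curve $\Delta$ is a trisection, with $\Delta^2=90^2/360-\frac12-24=-2$.

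Appendix B shows that, after an affine change of $t$, the curve $\Delta$ has a parameter $s$ for which
$$t=s^2+3s+5/s.\tag{2}$$
Each fibre through a singular point of the branch curve meets that curve at one further point.

| Point | $t$ | Further point | $\lambda=-(4t+18)/27$ |
|---|---|---|---|
| $I_5$ | $9$ | $s=-5$ | $-2$ |
| $I_4$ | $-45/4$ | $s=-\frac12$ | $1$ |
| $2I_3$ | $(-45\mp3\sqrt{-15})/8$ | $s^2+s+4=0$ | $(3\pm\sqrt{-15})/18$ |

On $Z$, these fibres are chains $(-1,-2,-1)$ for $I_5$ and $I_4$, and $(-1,-1)$ for $I_3$. Contract all but the last component of each chain, starting at the end that meets $c_1$. Also contract $W$ and then $d$.

The result is a Hirzebruch surface with $c_1^2=3$ and $\Delta^2=9$. It is $\mathbb F_1$, since an irreducible trisection of $\mathbb F_3$ has square at least 27. Contract its negative section to a point $q_0$.

Now $c_1$ is a conic and $c_2$ is a line, both through $q_0$. The curve $\Delta$ is a cubic with a double point $P\in c_2$, where the branches $s=0,\infty$ meet. Projection from $P$ gives an affine coordinate $z$ which restricts to $s$ on $\Delta$.

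The conic meets $\Delta$ at the further points in the table, with multiplicities $2,2,1,1$. By (2),
$$s^{-2}(s+5)^2(2s+1)^2(s^2+s+4)=(24t+108)s+4t^2+93t+459.$$
The conic therefore has equation $(24t+108)z+4t^2+93t+459=0$. It is parametrized by $\lambda$, and meets $c_2$ at $\lambda=0$, which is $q_0$, and at $\lambda=\infty$.

Write $P(\kappa)$ for the point of $c_2$ where the chords $\lambda\lambda'=\kappa$ meet. Setting $z$ constant in the equation gives $P=P(\frac23)$.

Perform the quadratic transformation centered at $P(\kappa)$, $\mu$ and $\nu$, where $\kappa=\frac23$, $\mu=-2$ and $\nu=1$. It preserves the conic with its parameter, and it preserves the line. The inverse is centered at $P(\kappa)$, $\kappa/\mu$ and $\kappa/\nu$. The three infinitely near centers become the ordinary points $P(\kappa^2/\mu\nu)$, $\mu$ and $\nu$.

Multiply $\lambda$ by 9. We conclude that $Z$ is the blow-up of the plane at nine distinct points:
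$$P=P(-18),\quad P'=P(54),\quad(\lambda_0,\dots,\lambda_6)=\Big(0,6,-3,9,-18,\tfrac{3+\sqrt{-15}}2,\tfrac{3-\sqrt{-15}}2\Big).\tag{3}$$

For the conic $(\lambda^2:\lambda:1)$ we have $P=(18:0:1)$. No two of $\lambda_0,\lambda_2,\dots,\lambda_6$ are collinear with $P$. Any five of them, together with $P$, are therefore in general position. This proves existence in (c).

**The possible root systems.** Let $D$ be the cycle formed by $c_1$, $c_2$ and the exceptional curve over $q_0$. As in Section 3.2, $\Lambda=\langle K,c_1,c_2\rangle^\perp=E_7$. Write $H$ for the line class and $E_i,P,P'$ for the exceptional classes. For $1\le i,j\le6$, the periods are
$$\chi(E_j-E_i)=\lambda_i/\lambda_j,\qquad\chi(H-P(\kappa)-E_i-E_j)=\lambda_i\lambda_j/\kappa.\tag{4}$$

By (3) and (4), $\chi=1$ on the system $N\cong A_2$ spanned by
$$H-P-E_1-E_2,\qquad2H-P-P'-E_3-E_4-E_5-E_6.$$
It also equals one on
$$\beta=H-P'-E_1-E_3,\qquad\beta'=H-P'-E_2-E_4.$$
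Here $N,\beta,\beta'$ are mutually orthogonal, and their Weyl group $W_0$ preserves $\chi$.

By Lemmas 2.2 and 2.3(ii), $R$ cannot contain $E_6$. This excludes degree 2, and hence also degree 1, proving (d). For a cubic, $R$ is $D_4$ or $D_5$.

Call two roots *odd* to each other if their product is odd. We claim that some root $x$ orthogonal to $R$ is odd to $\beta$, to $\beta'$, and to a root of $N$.

Suppose first that $R=D_4$. Its orthogonal roots are $\pm x_1,\pm x_2,\pm x_3$. Every other root outside $R$ is odd to exactly two of the $x_i$.

We cannot have $\beta=\pm x_1$. In that case $N\perp x_1$, and parity applied to three roots with sum zero shows that $N$ contains $x_2$ or $x_3$, say $x_2$. Then $\beta'=\pm x_3$, which forces every root of $N$ to be $\pm x_2$. By symmetry, each of $\beta,\beta'$ is odd to two of the $x_i$.

If $N$ contains no $x_i$, its three positive roots are odd to the three different pairs. We then take any $x_i$ odd to both $\beta$ and $\beta'$. If $N$ contains $x_1$, then $\beta,\beta'$ are both odd to $x_2,x_3$, and another root of $N$ is odd to one of these. This proves the claim for $D_4$.

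For $R=D_5$, let $x$ be a root orthogonal to it, so that $x^\perp=D_6$. Each root of $D_6\setminus D_5$ is orthogonal to some $D_4\subset R$, as is $x$. The preceding argument then shows that $\beta,\beta'$ are odd to $x$. Also $N\not\subset D_6$, since every $A_2\subset D_6$ meets $D_5$. This proves the claim.

Under $A_2+A_5\subset E_7$, the remaining roots are the weights of $(\mathbf3,\Lambda^2\mathbf6)$ and of its dual. The roots $\beta,\beta'$ correspond to two disjoint pairs of the six indices. A weight odd to both takes one index from each pair. Thus the possible $x$ form a single orbit under $W_0$ and sign.

After applying $W_0$, we may therefore assume
$$x=3H-P-2P'-\sum_{i=1}^6E_i.$$
The roots orthogonal to it are $\pm\eta_i\pm\eta_j$, where $\eta_i=\frac12(H-P)-E_i$. So $R$ is the subsystem on a set $I$ of four or five indices.

The set $I$ cannot contain both 1 and 2, since $\eta_1+\eta_2\in N$. Reflecting in this root if necessary gives $I\subset\{2,\dots,6\}$. The periods on $R$ are then given by (4) with $\kappa=-18$.

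**Recovering the cubic.** Let $\ell$ be a line in $f_*D$, and let $Q$ be the residual conic. As $m$ runs over the lines outside $f_*D$ that meet $\ell$, the vectors $\frac12Q-m$ form a coordinate frame of $R$ and its negative.

The system $D_5$ has one such frame, and $D_4$ has three. The three lines of a triangle give all three frames, because vectors from different lines have half-integral product. We may thus choose $\ell$ whose frame is $\{\pm\eta_i\}_{i\in I}$.

Contract six disjoint lines, five of which meet $\ell$. This presents $S$ as the blow-up of five points on the conic $\ell$ and one point on the line $Q$. When $R=D_4$, one of the five points is an intersection of this conic and line.

By (4), the periods determine the configuration up to scaling and substitutions $\lambda\mapsto\kappa/\lambda$. These substitutions do not change $S$. Two at once are realized by a quadratic transformation, and all five by a projective involution.

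Hence $S$ is the blow-up at $P$ and the points $\lambda_i$ with $i\in I$, together with $\lambda_0=0$ when $|I|=4$. These are the surfaces in (c), and the Theorem is proved. ∎

## 4. Conclusions

Nonabelian orbifolds extend the list of [1] from $dP_3$ to $dP_6$, and no orbifold extends it further. For the missing surfaces the obstruction is geometric: their cones lie on no partial resolution. In particular, the cone over a general $dP_5$ or $dP_6$ cannot be reached by Fayet–Iliopoulos terms alone.

Our results concern the classical geometric branch with the orbifold superpotential. They do not restrict what can be reached by deforming that superpotential. We have not listed the finitely many quartic surfaces contributed by the primitive groups, nor decided whether the six cubics are pairwise non-isomorphic.

## Appendix A. Non-generic Fayet–Iliopoulos parameters

Let $Y$ be a generic moduli space, with modules $F_y$ and tautological bundles $\mathcal R_\rho$. Its *chamber* $C$ is the closed cone of parameters for which all $F_y$ are semistable. Finitely many chambers cover the parameter space.

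The classes $[\mathcal R_\rho]$ form a basis of $K(Y)$. Hence $\phi_C(\theta)=\sum\theta_\rho c_1(\mathcal R_\rho)$ defines a linear surjection onto $\operatorname{Pic}(Y)_{\mathbb R}$. For rational $\theta\in C$, this class is the pull-back of the polarization of $\mathcal M_\theta$, so $Y_\theta$ is the contraction it defines.

**Lemma A.1.** *Every rational nef class on a projective crepant resolution $Y$ equals $\phi_C(\theta)$ for some chamber $C$ with moduli space $Y$ and some rational $\theta\in C$.*

For abelian groups this is in [3, 12]. The general statement is close to the wall-crossing analysis of [5], and we claim no novelty for it. We deduce it from [5, Theorem 1.1]. Step 1 uses a homological argument of the kind found in [10, 16].

*Proof.* The cones $\phi_C(C)$ belonging to $Y$ have a closed rational polyhedral union, which meets the ample cone by [5]. It suffices to prove that every ample $\phi_C(\theta_0)$, with $\theta_0\in C$ rational, is interior to this union. Every chamber containing such a $\theta_0$ has moduli space $Y$ and gives the same class.

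*Step 1: the walls through $\theta_0$.* Fix an ample divisor $L$. For a chamber $C\ni\theta_0$, define $\theta_1$ by
$$\sum\theta_{1,\rho}[\mathcal R_\rho]=([\mathcal O(L)]-1)^2.$$
Then $\phi_C(\theta_1)=0$. If a finite-dimensional module $M$ corresponds to a complex $\mathcal E$ on $Y$, then $\theta_1(M)$ is the product of $L^2$ with the divisorial cycle of $\mathcal E$.

On each facet of $C$ through $\theta_0$, choose a general rational point $\theta_w$ near $\theta_0$. Consider the stable factors of the strictly $\theta_w$-semistable $F_y$. Let $\mathcal S_0$ be the set of those containing the trivial representation, and $\mathcal S_1$ the set of the others.

These sets are the same on both sides of the wall. Modulo the regular representation, their classes lie on opposite rays. We claim that exactly one of the sets is finite, that $\theta_1$ is positive on it, and that some compact divisor is entirely strictly semistable.

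Let $M$ belong to either set. Stability in the interior of $C$ forces either $\operatorname{Hom}(M,F_y)$ or $\operatorname{Ext}^3(M,F_y)=\operatorname{Hom}(F_y,M)^*$ to vanish for all $y$. Thus $\mathcal E$ is locally a complex of vector bundles in three consecutive degrees.

If its support had dimension at most one, the acyclicity lemma would make its cycle a nonzero effective curve, up to sign. This is impossible, since $\theta_w(M)=0$ and $\phi_C(\theta_w)$ is ample. So the support contains a compact divisor.

Wherever both Hom spaces vanish, $\mathcal E$ is a sheaf in degree $-1$ and contributes negatively to $\theta_1(M)$. Therefore, if $\theta_1(M)\ge0$, the module $M$ is a factor of every $F_y$ along some compact divisor. There are finitely many such $M$.

The two sets cannot both be finite, since that divisor would then be contracted in $\mathcal M_{\theta_w}$. This proves the claim.

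*Step 2: the choice of chamber.* No compact divisor $D_i$ is contracted in $\mathcal M_{\theta_0}$. We can therefore choose $y_i\in D_i$ and a $\theta_0$-stable factor $M_i$ of $F_{y_i}$ that is not a factor of any member of the finite sets in Step 1.

Choose a formal arc through $y_i$ whose generic point is a free orbit. Along it, each chamber containing $\theta_0$ gives a lattice $V_i(C)$ in the same $\mathbb C((\tau))$-module. Normalize the lattices to have the same invariant part. Fix a rescaling $V_i^0$ of one of them that contains them all.

The quotients $V_i^0/V_i(C)$ are $\theta_0$-semistable, being cokernels of maps of semistable modules. Let $m(C)$ be the sum over $i$ of the multiplicity of $M_i$ in $V_i^0/V_i(C)$, and let $l(C)$ be the sum of the dimensions. Choose $C$ with $m(C)$ minimal and, subject to this, $l(C)$ maximal.

At one of its facets through $\theta_0$, call the two chambers $C^\pm$, where $C^+$ is positive on $\mathcal S_0$. Write $V_i^\pm=V_i(C^\pm)$. The reduction of $V_i^-$ has no quotient in $\mathcal S_1$, and the reduction of $V_i^+$ has no submodule in $\mathcal S_1$.

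The module $V_i^-/(V_i^-\cap V_i^+)$ is $\theta_w$-semistable and has no invariant part, so it vanishes. The image of $V_i^-$ in $V_i^+/\tau V_i^+$ has neither a submodule nor a quotient in $\mathcal S_1$. It is therefore the single stable factor containing the trivial representation. Consequently the stable factors of $V_i^+/V_i^-$ are exactly the factors of $F_{y_i}$ in $\mathcal S_1$.

If $\mathcal S_0$ is finite, this gives $m(C^+)<m(C^-)$, so $C=C^+$. If $\mathcal S_1$ is finite, it gives $m(C^+)=m(C^-)$ and $l(C^+)<l(C^-)$, so $C=C^-$.

In either case, both $\theta_1$ and the interior of $C$ are positive on the finite set. Hence $\theta_0+\epsilon\theta_1$ is interior to $C$ for small $\epsilon>0$. It has the same image as $\theta_0$, and $\phi_C$ is an open map. ∎

## Appendix B. The branch curve of the Valentiner group

Put $t=\Phi/F^2$ and $y=\Psi/F^5$. The curve $\Delta\subset\mathbb P(1,2,5)$ has degree 15 and avoids the point $\frac15(1,2)$.

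The Wiman sextic $F=0$ is smooth, so it meets the mirrors transversally. Hence $\Delta$ meets $F=0$ at $J$ and at one smooth point. Put these points at $s=0$ and $s=\infty$ on the normalization, and put $I_5$ at $s=1$. After an affine change of $t$,
$$t=s^2+\alpha s+\beta/s,\qquad\beta\ne0.$$
The function $y$ is a Laurent polynomial with exponents between $-2$ and $5$, and its $s^5$ coefficient is nonzero.

The three zeros of $dt/ds$ are the cusps $I_5,I_3,I_3$. In particular $\beta=\alpha+2$. Since $dy/ds$ also vanishes at the cusps, $dy/dt$ is a Laurent polynomial with exponents between $-1$ and $3$.

Rescaling $y$ and adding a quadratic polynomial in $t$, we obtain $dy/dt=2s^3+cs^2+bs$. The residue of $dy$ is zero, which gives $b=0$. The cusp at $s=1$ is not ordinary, which gives $c=-3$. Up to a constant,
$$y=\tfrac45s^5+\tfrac{\alpha-3}2s^4-\alpha s^3-\beta s^2+3\beta s.$$

At the tacnode $I_4$, two distinct parameters have the same $dy/dt$, $t$ and $y$. Let their sum be $u$ and their product be $n\ne0$. The first equality gives $n=u^2-\frac32u$, so $u\ne0,2$. After division by $u-2$, the other two become
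$$(2u+1)\beta=-u(2u-3),\qquad u(8u^2-21u+15)+5\beta(u^2-u+3)=0.$$
Eliminating $\beta$ gives $(u-2)^2(2u+5)=0$. Thus $u=-\frac52$, $\beta=5$ and $\alpha=3$, which is (2).

The tacnode is at $2s^2+5s+20=0$, and the ordinary cusps are at $2s^2+5s+5=0$. Factoring $s^3+3s^2-ts+5$ at these points and at $s=1$ gives the table in Section 3.3.
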